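\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Orthogonal spaces of coinvariants]
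{The Verlinde rule for the spaces of coinvariants of orthogonal affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Kedem, Loktev, Miwa and Mukhin proved that certain spaces of
coinvariants of $\widehat{\mathfrak{sl}}_2$ keep their Verlinde dimension when
the marked points collide. We prove this for the affine Lie algebras of types
$B$ and $D$, in every rank, at every level, for every integrable highest weight
and for any number of colliding points. The role of $e$ and $f$ is played by the
nilradicals of two opposite stabilizers of isotropic lines. We also obtain a
fermionic formula which determines the characters of these spaces. The proof
uses a functional realization in which the orthogonal symmetry is enlarged to a
general linear one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coinvariant spaces of $\widehat{\so}_{n+2}$}
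Spaces of conformal blocks are defined by conditions imposed at distinct points
of a curve, and the Verlinde rule gives their dimension. When the points collide,
the space becomes graded. Its character is a $q$-analog of the Verlinde number,
provided that the dimension does not jump. The series
\cite{FKLMM1,FKLMM2,FKLMM3} shows that there is no jump for the subalgebra of
$\widehat{\mathfrak{sl}}_2$ generated by $e\otimes t^M\C[t]$ and
$f\otimes t^N\C[t]$, and computes the characters. Viewing $\slt$ as $\so_3$, we
solve the same problem for the orthogonal Lie algebras of arbitrary rank.

Let $W$ be a complex vector space of dimension $n\ge3$ with a non-degenerate
symmetric form. Let $V=\C\epsilon_+\oplus W\oplus\C\epsilon_-$ be its orthogonal
sum with a hyperbolic plane, where $\epsilon_\pm$ are isotropic and
$(\epsilon_+,\epsilon_-)=1$. Then
\[
\g=\so(V)=\fu_-\oplus\fl\oplus\fu_+,\qquad \fl=\C h\oplus\so(W),
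\]
where $\fl\oplus\fu_\pm$ stabilizes $\C\epsilon_\pm$ and $\fu_\pm\simeq W$ is
abelian. For monic polynomials $p_\pm(t)$, the subspaces
$\fu_\pm\otimes p_\pm\C[t]$ generate the Lie algebra
\[
\fa(p_+,p_-)=\fu_+\otimes p_+\C[t]\ \oplus\ \fl\otimes p_+p_-\C[t]\ \oplus\
\fu_-\otimes p_-\C[t].
\]
We put $\fa^{(M,N)}=\fa(t^M,t^N)$.

Fix a level $k\ge1$, and let $P_k$ be the set of dominant weights of $\g$ of level
at most $k$. For $\lambda\in P_k$ let $L_\lambda$ be the irreducible integrable
$\gh$-module whose top component $V_\lambda$ is killed by $t\g[t]$. Denote by
$L_\lambda^\vee$ its restricted dual, on which $t\g[t]$ acts by creation
operators. The space of coinvariants is
\[
C_\lambda(p_+,p_-)=L_\lambda^\vee/\fa(p_+,p_-)L_\lambda^\vee .
\]
Its dual is the space of $\fa(p_+,p_-)$-invariants in the completion
$\widehat L_\lambda$ of $L_\lambda$ with respect to the degree. In the level $k$
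Verlinde algebra consider the element
\[
\Theta=\sum_{\kappa\in P_k}d_\kappa[\kappa],\qquad
d_\kappa=\dim V_\kappa^{\fu_+}=\dim V_\kappa^{\fu_-}.
\]

\begin{theorem}\label{MAIN}
For all $\lambda\in P_k$ and all monic polynomials $p_+,p_-$ of degrees $M,N$,
the dimension of $C_\lambda(p_+,p_-)$ is the coefficient of $[\lambda]$ in
$\Theta^{M+N}$.
\end{theorem}

For example, if $k=1$, $n$ is even and $m=M+N\ge1$, the vacuum coinvariants have
dimension $\frac14\bigl((2+2^{n/2})^m+(2-2^{n/2})^m\bigr)$.
Corollary \ref{GENUS} extends the theorem to curves of any genus.

The case where $p_+p_-$ has simple roots is the usual Verlinde rule
\cite{TUY,F}, so the content of the theorem lies in multiple roots. Statements of
this kind can fail: for $E_8$ at level one the coinvariants of
$\g\otimes p\,\C[t]$ jump at a double root \cite{GG}. For $\slt$, further families
of subalgebras are treated in \cite{FJKLM1,FJKLM2}, where coinvariants are related
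to the fusion products of \cite{FL}. In higher rank, the vacuum module at a double
root is settled for $\mathfrak{sl}_r$ in \cite{FFL} and for $\mathfrak{sp}_{2r}$
in \cite{FLi}, and \cite{FLi} has a partial result for orthogonal algebras. The
related property of classical freeness is proved for $\mathfrak{sp}_{2r}$ in
\cite{LS} and for $\mathfrak{sl}_r$ at level one in \cite{Ka}. We know of no
earlier collision theorem in types $B$ and $D$, for general rank and level, in
which every weight of $P_k$ contributes.

\subsection{Characters}
A spectral flow reduces $\fa^{(M,N)}$ to $\fa^{(0,M+N)}$ (see Section
\ref{PROOF}), so we take $M=0$. Grade $L_\lambda$ so that $V_\lambda$ has degree
$0$. For $g\in Spin(W)$ put
\[
\ch_\lambda(q,\omega,g)=\tr\bigl(q^{\deg}\omega^{h}g\mid L_\lambda\bigr),\qquad
\chi^{(N)}_\lambda(q,\zeta,g)=
\tr\bigl(q^{\deg}\zeta^{h}g\mid C_\lambda(1,t^N)^*\bigr).
\]
Here $h$ acts on $\fu_\pm$ by $\pm2$. For a partition $\mu$ we denote by $\mu'$
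its conjugate, and set $b_\mu=\prod_{a\ge1}(q)_{\mu'_a-\mu'_{a+1}}$, where
$(q)_r=\prod_{i=1}^r(1-q^i)$. Let $Q'_\pi(g;q)=\sum_\eta K_{\eta\pi}(q)s_\eta(g)$
be the modified Hall--Littlewood polynomial in the eigenvalues of $g$ on $W$.
For a partition $l$ with $l_1\le2k$ define
\begin{equation}\label{FL}
F_l=\frac1{(q)_\infty}\sum_{d\in\Z}\ \sum_{\mu_1<k,\ \nu_1\le k}
\omega^{c+4kd}\,q^{cd+2kd^2+E}\,\frac{Q'_{\mu\cup\nu}(g;q)}{b_\mu b_\nu},
\end{equation}
where $\mu,\nu$ are partitions, $c=|l|+2|\mu|-2|\nu|$, and
\[
E=\sum_{a=1}^k\Bigl(\frac{(\mu'_a-\nu'_a)^2+\mu'_a+\nu'_a}2
+\mu'_a\,l'_{2k+1-a}-\nu'_a\,l'_a\Bigr).
\]

\begin{theorem}\label{CHAR}
With $\delta(l)=\sum_{i<j\le N}(l_i-l_j)$, we have
\[
\sum_{\lambda\in P_k}\chi^{(N)}_\lambda(q^{-1},\zeta,g^{-1})\ch_\lambda(q,\omega,g)
=\sum_{2k\ge l_1\ge\dots\ge l_N\ge0}
\zeta^{|l|}q^{-\delta(l)}\frac{(q)_N}{(q)_{N-l'_1}\,b_l}\,F_l .
\]
This identity determines the polynomials $\chi^{(N)}_\lambda$ uniquely.
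\end{theorem}

For $N=0$ the theorem says that $F_\emptyset$ is the full character of the level
$k$ vacuum module. Hall--Littlewood formulas of other shapes for affine characters
are given in \cite{BW,RW}.

Two questions are left open. We do not prove the Verlinde rule for the congruence
subalgebra $\g\otimes t^N\C[t]$. Nor do we extract from Theorem \ref{CHAR} a
fermionic sum for each $\chi^{(N)}_\lambda$ separately.

\subsection{Functional realization}
Every unit vector $w\in W$ gives an $\slt$-triple $e(w),h,f(w)$, and all these
triples share the same $h$. The vertex operator formula of Lepowsky and Primc
\cite{LP} for the corresponding affine subalgebra depends polynomially on $w$. It
expresses $e(w;x)^{k+1}$ as $(w,w)$ times a term with fewer currents from
$\fu_\pm$. If we filter a module by the number of such currents, the quadratic form
therefore drops out of the relations, and they become $GL(W)$-invariant.

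After this step we can use the evaluation filtration of Feigin and Stoyanovsky
\cite{FS}, in the form it takes in \cite{FKLMM3}. The use of Heisenberg and
translation operators together with quasi-particles follows \cite{LP,G,BKP}. Here
the quasi-particles carry a vector $w$, and the graded components are described by
fusion products of symmetric powers of $W$. Free fermions realize each component.
This takes the place of the recursion for rigged partitions in \cite{FKLMM3}, and
it provides explicit deformations to distinct points.

Section \ref{EMB} states a filtration theorem and an embedding theorem, and derives
Theorem \ref{MAIN} from them. Section \ref{RAT} introduces the spaces of rational
functions needed for both, and proves the filtration theorem. Section \ref{FUN}
proves the embedding theorem and Theorem \ref{CHAR}.

\section{Vectors of type $l$ and the main embedding theorem}\label{EMB}
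We sort the invariant vectors according to partitions $l$, and construct a fermionic
model for each $l$. Granting that the model is universal, we prove the Verlinde
rule.

\subsection{Currents and the vertex operator formula}
Choose $\so(W)$-isomorphisms $e:W\to\fu_+$ and $f:W\to\fu_-$ such that
$[e(w),f(w')]=(w,w')h+c(w,w')$, where $c(w,w')\in\so(W)$ is skew-symmetric in
$w,w'$. For $a\in\g$ write $a_j=a\otimes t^j$ and $a(x)=\sum a_jx^{-j-1}$. The
currents $e(w;x)$ commute with one another, as do the currents $f(w;x)$, and
\begin{equation}\label{OPE}
e(w;x)f(w';y)\sim\frac{2k(w,w')}{(x-y)^2}+\frac{(w,w')h(y)+c(w,w';y)}{x-y}.
\end{equation}

We call an integrable level $k$ module \emph{positive} if it is $\frac12\Z$-graded
with $\deg a_j=-j$, its degrees are bounded below, and its components are
finite-dimensional. Such a module is a direct sum of modules $L_\lambda$ with
shifted gradings. Set
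\[
\Gamma_-(x)=\exp\Bigl(\sum_{j>0}h_{-j}x^j/j\Bigr),\qquad
\Gamma_+(x)=\exp\Bigl(-\sum_{j>0}h_jx^{-j}/j\Bigr).
\]

\begin{lemma}
Positive modules carry an invertible operator $T$, which commutes with
homomorphisms and acts diagonally on tensor products, such that
\[
Th_jT^{-1}=h_j-4k\delta_{j,0},\quad Te(w;x)T^{-1}=x^{-2}e(w;x),\quad
Tf(w;x)T^{-1}=x^2f(w;x).
\]
There are non-zero constants $c_r$ $(0\le r\le2k)$ such that, for $(w,w)\ne0$,
\begin{equation}\label{LP}
e(w;x)^r=c_r\,(w,w)^{r-k}\,\Gamma_-(x)f(w;x)^{2k-r}\Gamma_+(x)\,T\,x^{h_0+4k-2r}.
\end{equation}
\end{lemma}
\begin{proof}
If $(w,w)=1$, the triple $e(w),h,f(w)$ generates a copy of
$\widehat{\mathfrak{sl}}_2$ of level $2k$. The assertion for this $w$ is the vertex
operator formula of \cite{LP} (see also \cite{BKP}). In it $T=T_w$ is the product
of exponentials of root vectors which lifts the loop $t^{-h}$. This loop
centralizes the semisimple algebra $\so(W)$, so $T_w$ commutes with $Spin(W)$.
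Hence $T_{gw}=gT_wg^{-1}=T_w$ for $g\in Spin(W)$, and $T_w$ does not depend on the
unit vector $w$. Rescaling $w$ gives \eqref{LP}.
\end{proof}

Once the power of $(w,w)$ is put on the side where it is non-negative, \eqref{LP}
is polynomial in $w$ and holds for all $w$.

For a partition $l$ put
\[
\rho(s)=l'_1+\dots+l'_s,\qquad \sigma(s)=l'_{2k}+\dots+l'_{2k+1-s}.
\]
We call a series in $x$ \emph{regular} if it contains only non-negative integer
powers.

\begin{definition}
A vector $v$ of a positive module has \emph{type $l$} if $\fu_+[t]v=0$,
$h_jv=\delta_{j,0}|l|v$ for $j\ge0$, and $x^{\rho(s)}f(w;x)^sv$ is regular for all
$s\ge1$ and $w\in W$. The vectors of type $l$ in $L_\lambda$ form a graded
$\fl$-submodule $L_\lambda[l]$.
\end{definition}

\begin{lemma}\label{ZEROS}
If $v\ne0$ has type $l$, then $l_1\le2k$, and $x^{-\sigma(s)}e(w;x)^sv$ is regular
for $s\le2k$.
\end{lemma}
\begin{proof}
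It suffices to consider unit vectors $w$. By \eqref{LP},
\[
e(w;x)^sv=c_s\,x^{|l|}\,\Gamma_-(x)\,Tf(w;x)^{2k-s}v,
\]
which is divisible by $x^{|l|-\rho(2k-s)}$. The case $s=0$ gives $|l|=\rho(2k)$,
that is, $l_1\le2k$. Then $|l|-\rho(2k-s)=\sigma(s)$.
\end{proof}

\subsection{Free fermions}
Let $\alpha\ge\beta\ge0$ be integers. Let $Cl$ be the Clifford algebra of
$V\otimes t^{(\alpha+\beta)/2}\C[t^{\pm1}]$, with relations
$ab+ba=\Res(a,b)\,dt$. The subspace
\begin{equation}\label{ISO}
I=\epsilon_+\otimes\theta_+\C[t]\ \oplus\ W\otimes\theta_0\C[t]\ \oplus\
\epsilon_-\otimes\theta_-\C[t],
\end{equation}
where $\theta_\pm=t^{\mp(\alpha+\beta)/2}$ and $\theta_0=t^{(\alpha-\beta)/2}$, is
isotropic. Put $\cF_{\alpha,\beta}=Cl/Cl\cdot I$. Let $v_{\alpha,\beta}$ be the
class of $1$, placed in degree $0$.

Define fields by $a\otimes u(t)=\Res_xu(x)\psi(a;x)$. Write
$\psi_\pm(x)=\psi(\epsilon_\pm;x)$, and $\phi(w;x)=\psi(w;x)$ for $w\in W$. The
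usual formulas
\begin{gather*}
e(w;x)=\sqrt2\,\psi_+(x)\phi(w;x),\qquad f(w;x)=\sqrt2\,\phi(w;x)\psi_-(x),\\
h(y)=2\lim_{x\to y}\Bigl(\psi_+(x)\psi_-(y)-\frac1{x-y}\Bigr)
\end{gather*}
make $\cF_{\alpha,\beta}$ a positive module of level one. It is the tensor product
of a Fock space for $\psi_\pm$ and a module for $\phi$. We have
\begin{equation}\label{SQ}
e(w;x)^2=\pm2(w,w)\psi_+'(x)\psi_+(x),\qquad
f(w;x)^2=\pm2(w,w)\psi_-'(x)\psi_-(x),
\end{equation}
and the cubes vanish. By \eqref{SQ} and \eqref{LP} with $k=1$, $r=2$, the operator
$T$ acts only on the Fock space for $\psi_\pm$.

If $Iv=0$, then $\theta_\pm(x)\psi_\pm(x)v$ and $\theta_0(x)\phi(w;x)v$ are
regular. Moreover, since $\theta_+\theta_-=1$, the series
$\theta_+(x)\theta_-(y)\psi_+(x)\psi_-(y)v-v/(x-y)$ is regular in both variables.
As $\psi_\pm$ anticommutes with $\phi$, it follows that
\begin{equation}\label{REG}
\theta_+\theta_0\,e(w;x)v,\qquad\theta_-\theta_0\,f(w;x)v,\qquad
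\bigl(h(x)-2\theta'_-/\theta_-\bigr)v\qquad\text{are regular},
\end{equation}
the functions $\theta$ being evaluated at $x$.

For a partition $l$ with $l_1\le2k$ set $\alpha_a=l'_a$, $\beta_a=l'_{2k+1-a}$, and
\[
\cF_l=\bigotimes_{a=1}^k\cF_{\alpha_a,\beta_a},\qquad
v_l=\bigotimes_{a=1}^kv_{\alpha_a,\beta_a},\qquad \cM(l)=U(\gh)v_l\subset\cF_l.
\]
By \eqref{REG} and \eqref{SQ}, the series $f(w;x)v_{\alpha,\beta}$ and
$f(w;x)^2v_{\alpha,\beta}$ have poles of order at most $\alpha$ and
$\alpha+\beta$. Together with the other two assertions in \eqref{REG}, this shows
that $v_l$ has type $l$.

\subsection{The filtration theorem and the embedding theorem}
For $l=(l_1\ge\dots\ge l_N\ge0)$ let $S_l\subset S_N$ be the stabilizer of $l$. Let
$H_l$ be the quotient of $\C[z_1,\dots,z_N]^{S_l}$ by the ideal generated by the
symmetric polynomials without constant term. Its Hilbert series is
$(q)_N/((q)_{N-l'_1}b_l)$. Thus $\dim H_l$ is the number of rearrangements of $l$.

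\begin{theorem}\label{FILT}
The space of $\fa^{(0,N)}$-invariants in $L_\lambda$ has a filtration by graded
$\fl$-submodules, with an $\fl$-equivariant embedding
\begin{equation}\label{GR}
\operatorname{gr}L_\lambda^{\fa^{(0,N)}}\hookrightarrow
\bigoplus_{l_1\ge\dots\ge l_N\ge0}H_l\otimes L_\lambda[l].
\end{equation}
It preserves degrees if polynomials of degree $j$ in $H_l$ are given the degree
$\delta(l)-j$.
\end{theorem}

\begin{theorem}\label{UNIV}
Let $l_1\le2k$. Every $v\in L_\lambda[l]$ is the image of $v_l$ under a
homomorphism $\cM(l)\to L_\lambda$. Consequently, the module
$\bigoplus_\lambda L_\lambda\otimes L_\lambda[l]^*$ embeds in $\cF_l$ with image
$\cM(l)$.
\end{theorem}

These two theorems are proved in Sections \ref{RAT} and \ref{FUN}.

\subsection{Proof of the Verlinde rule}\label{PROOF}
Let $z_1,\dots,z_N\in\C$ and $p=\prod(t-z_i)$.

\begin{proposition}\label{LIFT}
Let $(m_1,\dots,m_N)$ be a rearrangement of $l$. Every non-zero homogeneous
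$v\in L_\lambda[l]$ is the lowest term of an $\fa(1,p)$-invariant vector
$\hat v\in\widehat L_\lambda$ such that
$(h\otimes u)\hat v=\sum_im_iu(z_i)\,\hat v$ for all $u\in\C[t]$.
\end{proposition}
\begin{proof}
We have $l_1\le 2k$ by Lemma \ref{ZEROS}. Let $\tau$ be a formal variable, and put
$p_a=\prod_{m_i\ge a}(t-\tau z_i)$. In the $a$-th factor of $\cF_l$ set $A=p_a$ and
$B=p_{2k+1-a}$, so that $B$ divides $A$. Define $I(\tau)$ by \eqref{ISO} with
\[
\theta_\pm=(AB)^{\mp1/2},\qquad\theta_0=(A/B)^{1/2},
\]
expanded in powers of $\tau/t$. This space is isotropic, because
$\theta_+\theta_-=1$ and $\theta_0^2$ is a polynomial. The monomial basis $\iota_i$
of $I$ deforms to a basis $\iota_i(\tau)$ of $I(\tau)$.

We claim that $I(\tau)$ kills a series $\sum_j\tau^jv^{(j)}$ with
$v^{(0)}=v_{\alpha_a,\beta_a}$ and $\deg v^{(j)}=j$. The module
$\cF_{\alpha_a,\beta_a}$ is the tensor product of the Clifford algebra of
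$I^\perp/I$ with an exterior algebra on which the $\iota_i$ act as partial
derivatives. Suppose that $\iota_i(\tau)$ sends the truncated series to
$\tau^j\omega_i+O(\tau^{j+1})$. Only finitely many $\omega_i$ are non-zero, for
reasons of degree. Isotropy gives $\iota_i\omega_{i'}+\iota_{i'}\omega_i=0$. By the
Poincar\'e lemma for odd variables, $\omega_i=-\iota_iv^{(j)}$ for some $v^{(j)}$
of degree $j$. This proves the claim.

Let $v_l(\tau)$ be the tensor product of these $k$ series. The derivation of
\eqref{REG} applies modulo each power of $\tau$. We have
$\theta_+\theta_0=B^{-1}$, $\theta_-\theta_0=A$ and
$2\theta_-'/\theta_-=(AB)'/AB$. Hence
\[
e(w;x)v_l(\tau),\qquad\prod_i(x-\tau z_i)f(w;x)v_l(\tau),\qquad
\Bigl(h(x)-\sum_i\frac{m_i}{x-\tau z_i}\Bigr)v_l(\tau)
\]
are regular. By Theorem \ref{UNIV} and complete reducibility, there is a
homogeneous homomorphism $\cF_l\to L_\lambda$ sending $v_l$ to $v$. We take for
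$\hat v$ the image of $v_l(1)$ under its extension to the completions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If $p$ has $N$ simple roots, the invariants of $\g\otimes p\,\C[t]$ in
$\widehat L_\lambda$ form the $\g^{\oplus N}$-module in which
$V_{\kappa_1}\otimes\dots\otimes V_{\kappa_N}$ $(\kappa_i\in P_k)$ occurs as many
times as $[\lambda]$ occurs in $[\kappa_1]\cdots[\kappa_N]$, and nothing else
occurs; see \cite{TUY} and \cite[Theorem 3.1]{F}. Taking $\fu_+$- or
$\fu_-$-invariants in each factor proves the theorem when $p_+p_-$ has simple
roots. It remains to show that the dimension depends only on $\lambda,M,N$.

First let $p_+=1$. The lowest term of an $\fa(1,p)$-invariant vector is
$\fa^{(0,N)}$-invariant. Therefore, for any $p$,
\begin{equation}\label{SEMI}
\dim\widehat L_\lambda^{\fa(1,p)}\le\dim L_\lambda^{\fa^{(0,N)}}.
\end{equation}
If the roots of $p$ are simple, different sequences $(m_i)$ give different
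characters of $h\otimes\C[t]$. Theorem \ref{FILT} and Proposition \ref{LIFT} then
give
\[
\dim L_\lambda^{\fa^{(0,N)}}\le\sum_l\dim H_l\cdot\dim L_\lambda[l]
\le\dim\widehat L_\lambda^{\fa(1,p)}.
\]
So these are equalities, and \eqref{GR} is an isomorphism. The spaces
$C_\lambda(1,p)$ are the fibers of a graded $\C[z_1,\dots,z_N]$-module, which is
finitely generated by the graded Nakayama lemma. No fiber is smaller than the
generic one. By \eqref{SEMI}, all fibers have the same dimension.

For general $p_+$, consider the automorphism $\varsigma$ of $\gh$ given by
$e(w)_j\mapsto e(w)_{j+1}$, $f(w)_j\mapsto f(w)_{j-1}$. It permutes the modules
$L^\vee_\lambda$. Write $p_+=t^M\exp(2\sum_{j>0}s_jt^{-j})$. The operator
$S=\exp(\sum s_jh_{-j})$ is well defined on $L_\lambda^\vee$, and
$\operatorname{Ad}S\circ\varsigma^M$ takes the generators of $\fa(1,p_+p_-)$ to
those of $\fa(p_+,p_-)$. Thus
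$C_\lambda(p_+,p_-)\simeq C_{\tilde\lambda}(1,p_+p_-)$, where $\tilde\lambda$
depends only on $\lambda$ and $M$.
\end{proof}

\begin{corollary}\label{GENUS}
Let $X$ be a smooth connected projective curve, let $P\in X$, and let $D_\pm$ be
effective divisors on $X\setminus P$ of total degree $m$. Let $\fa$ be generated by
$\fu_\pm\otimes H^0(X\setminus P,\mathcal O(-D_\pm))$, acting on $L_\lambda$ by
expansion at $P$. Then
\[
\dim L_\lambda/\fa L_\lambda=\sum_{\kappa_1,\dots,\kappa_m\in P_k}
d_{\kappa_1}\cdots d_{\kappa_m}\,N_X(\lambda,\kappa_1,\dots,\kappa_m),
\]
where $N_X$ is the dimension of the space of conformal blocks on $X$.
\end{corollary}
\begin{proof}
At each point $P_i$ of $D_++D_-$, where the divisors have multiplicities $M_i,N_i$,
place the level $k$ module $J_i$ induced from the trivial module of
$\fa^{(M_i,N_i)}$. By Frobenius reciprocity, $(L_\lambda/\fa L_\lambda)^*$ is the
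space of functionals on $L_\lambda\otimes\bigotimes J_i$ invariant under
$\g\otimes\mathcal O(X\setminus\{P,P_1,P_2,\dots\})$. Let $a$ be a long root vector.
The insertions of $a(x)^{k+1}$ at the various points in such a functional are
expansions of one meromorphic $(k+1)$-differential. It is zero near $P$, hence zero.
So $J_i$ can be replaced by its quotient by the relation $a(x)^{k+1}=0$. By
\cite{DLM} this quotient is a direct sum of modules $L_\kappa$, and by Theorem
\ref{MAIN} its class is $\Theta^{M_i+N_i}$. Now apply the factorization rule
\cite{TUY}.
\end{proof}

\section{Rational functions attached to partitions}\label{RAT}
Here we describe a space of functions defined by regularity along polynomial
curves. It is spanned by products of determinants, and we use this fact to prove
Theorem \ref{FILT}.

\subsection{The spaces $\cG_\pi(U)$}
Let $U\ne0$ be a finite-dimensional vector space and
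$\pi=(\pi_1\ge\dots\ge\pi_r\ge0)$. Consider functions
$B(x_1,\dots,x_r;u_1,\dots,u_r)$ which are homogeneous polynomials of degree
$\pi_i$ in $u_i\in U$, and are rational in $x$ with poles only at $x_i=x_j$. For
$u\in U[t]$ put
\[
B[u]=B(x_1,\dots,x_r;u(x_1),\dots,u(x_r)).
\]
Let $\cG_\pi(U)$ be the space of those $B$ for which every $B[u]$ is a polynomial
in $x$. For $\xi_1,\dots,\xi_s\in U^*[t]$, the function
\[
D_\xi=\det\bigl(\langle\xi_i(x_j),u_j\rangle\bigr)_{i,j\le s}\Big/
\prod_{i<j\le s}(x_j-x_i)
\]
is called a \emph{column of height $s$}. A \emph{column product} is a product of
columns of heights $\pi'_1,\pi'_2,\dots$. It lies in $\cG_\pi(U)$ and is invariant
under the stabilizer $S_\pi$.

\begin{proposition}\label{COL}
\textup{(i)} The $\C[x]$-module $\cG_\pi(U)$ has a basis of homogeneous column
products.

\textup{(ii)} Let $\overline\cG_\pi(U)$ be its fiber at $x=0$. An element $B$ of
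$\overline\cG_\pi(U)$ is determined by the function $u\mapsto B[u](0)$.

\textup{(iii)} Graded by the degree in $x$, the space $\overline\cG_\pi(U)$ has the
$GL(U^*)$-character $q^{-n(\pi)}Q'_\pi$, where $n(\pi)=\sum_a\binom{\pi'_a}2$.
\end{proposition}
\begin{proof}
The case $\dim U=1$ is trivial. In general, let $Z$ be the variety of chains of
$\C[t]$-submodules $U^*[t]=\Lambda_0\supset\dots\supset\Lambda_r$ with
one-dimensional quotients. The eigenvalues $x_i$ of $t$ on these quotients make $Z$
a tower of projective bundles over $\C^r$. Put
$\mathcal L=\bigotimes_a\det(\Lambda_0/\Lambda_{\pi'_a})$.

Let $q_s=\prod_{i\le s}(t-x_i)$. A polynomial $u$ with all $u(x_i)\ne0$ defines the
chain $\Lambda_s=\{\xi:\langle\xi,u\rangle\equiv0\bmod q_s\}$. In this way the pairs
$(x,u\bmod q_r)$ form a torsor under $(\C[t]/q_r)^\times$ over the open set
$Z^\circ$ where $\Lambda_0/\Lambda_r$ is cyclic. On the torsor,
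$\det(\Lambda_0/\Lambda_s)=\det(\C[t]/q_s)$ is trivialized by
$1\wedge t\wedge\dots\wedge t^{s-1}$, and the Pl\"ucker section
$\xi_1\wedge\dots\wedge\xi_s$ becomes $D_\xi[u]$. Sections of $\mathcal L$ on
$Z^\circ$ are the regular functions which are multiplied by
$\prod\gamma(x_i)^{\pi_i}$ under $u\mapsto\gamma u$. Every element of $\cG_\pi(U)$
gives such a function.

The set $Z^\circ$ is dense in every fiber, and contains the fibers with distinct
$x_i$. So its complement has codimension at least two, and
$\cG_\pi(U)\subset H^0(Z,\mathcal L)$.

The fiber $Z_0$ over $x=0$ is smooth, and is the image of a Bott--Samelson variety
of affine type $A$ under a birational morphism. On a Bott--Samelson variety, a
product of pull-backs of fundamental line bundles has no higher cohomology, and its
sections are spanned by products of pulled back sections. This is due to Kumar and
Mathieu; see \cite[Chapter 8]{Ku} and \cite{LLM}. Hence
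$H^{>0}(Z_0,\mathcal L)=0$, and $H^0(Z_0,\mathcal L)$ is spanned by column
products. By base change and equivariance under the rescaling of $t$, the module
$H^0(Z,\mathcal L)$ is graded and free, with fiber $H^0(Z_0,\mathcal L)$ at the
origin. The Nakayama lemma gives (i), and the density of $Z^\circ\cap Z_0$ in $Z_0$
gives (ii).

By (i) and (ii), the dual module of $\cG_\pi(U)$ is the $\C[x]$-span of the tensors
$\bigotimes_i u(x_i)^{\pi_i}$, and it is free. Its fiber at the origin is therefore
the fusion product $S^{\pi_1}U*\dots*S^{\pi_r}U$ of \cite{FL}. The graded
multiplicities of this fusion product are $q^{n(\pi)}K_{\eta\pi}(q^{-1})$ by
\cite{Ke}, which proves (iii).
\end{proof}

We shall also use the following fact: the span of the columns of height $s$ is
stable under multiplication by symmetric polynomials in $x_1,\dots,x_s$. Indeed,
the numerators span all antisymmetric functions which are polynomial in $x$ and
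linear in each $u_j$.

\subsection{Filtration of polynomials on jets}
Let $N\ge1$, $R=\C[z_1,\dots,z_N]^{S_N}$ and $p=\prod(t-z_i)$. Fix $m\ge0$. Let
$\cS(U)$ be the free $R$-module of forms of degree $m$ in the coefficients of the
remainder of $u\in U[t]$ modulo $p$. By Lagrange interpolation, each
$\Phi\in\cS(U)$ has a unique expansion
\[
\Phi=\sum_{l\in\Z_{\ge0}^N,\ |l|=m}\Phi_l(z;u(z_1),\dots,u(z_N)),
\]
where $\Phi_l$ has degree $l_i$ in $u(z_i)$ and poles only at $z_i=z_j$. The group
$S_N$ permutes the terms. Order the partitions lexicographically. Let
$\cS_{\le l}(U)$ and $\cS_{<l}(U)$ consist of those $\Phi$ whose non-zero terms are
indexed by rearrangements of partitions $\le l$ and $<l$, respectively. Put
$\Delta_l=\prod_{i<j}(z_i-z_j)^{l_i-l_j}$.

\begin{lemma}\label{JET}
The map $\Phi\mapsto\Delta_l\Phi_l$ induces an isomorphism
$\cS_{\le l}(U)/\cS_{<l}(U)\simeq\cG_l(U)^{S_l}$.
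\end{lemma}
\begin{proof}
Let $\Phi\in\cS_{\le l}(\C)$ and $i<j$, and write $u_i=u(z_i)$. Near a generic point
of $z_i=z_j$, the form $\Phi$ is a polynomial with regular coefficients in
$(u_i-u_j)/(z_i-z_j)$ and the $u_s$, $s\ne i$. Take its coefficient of
$\prod_{s\ne i,j}u_s^{l_s}$. This is a binary form divisible by $(u_iu_j)^{l_j}$,
since the other monomials belong to larger partitions. By the Gauss lemma the
quotient has regular coefficients too. Its degree is $l_i-l_j$, so $\Phi_l$ has a
pole of order at most $l_i-l_j$. Thus $\Delta_l\Phi_l$ is a polynomial. For general
$U$, apply this to the form $\gamma\mapsto\Phi(\gamma u)$ with $u\in U[t]$ fixed. We
find $\Delta_l\Phi_l\in\cG_l(U)^{S_l}$.

The induced map is clearly injective. Let $\Res$ denote the sum of the residues at
the $z_i$. For $s\le N$ the Cauchy--Binet formula gives
\[
\det\Bigl(\Res\frac{\langle\xi_i,u\rangle\,t^{j-1}dt}{p}\Bigr)_{i,j\le s}
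=\pm\sum_{|J|=s}D_\xi[u](z_J)\prod_{j\in J,\ i\notin J}(z_j-z_i)^{-1}.
\]
The left side has coefficients in $R$. Multiply such determinants for
$s=l'_1,l'_2,\dots$. The row sums of a $0$--$1$ matrix with column sums $l'$ are
dominated by $l$, and the only such matrix with row sums $l$ is the Young diagram.
So the product $\Phi$ lies in $\cS_{\le l}(U)$, and $\pm\Delta_l\Phi_l$ is the
corresponding column product.

By Proposition \ref{COL}, column products span $\cG_l(U)^{S_l}$ over
$\C[z]^{S_l}$. This ring is generated by $R$ and the symmetric polynomials in
$z_1,\dots,z_{l'_a}$, $a\ge1$. Hence column products span over $R$.
\end{proof}

\subsection{Proof of Theorem \ref{FILT}}
The case $N=0$ is clear. Let $N\ge1$. The subquotients in Lemma \ref{JET} are free
over $R$. So the filtration specializes to a filtration of the space
$\overline\cS(U)$ of forms of degree $m$ on $U\otimes\C[t]/t^N$, and its $l$-th
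subquotient is free over $H_l$. Refine this subquotient by the ideals
$H_l^{\ge j}$ spanned by polynomials of degree at least $j$. A non-zero element of
$\overline\cS(U)\otimes L_\lambda$ now has an index $(l,j)$ and a non-zero symbol in
$H_l^j\otimes\overline\cG_l(U)\otimes L_\lambda$.

For fixed $u$, the substitution $\Phi\mapsto\Phi(\gamma u)$ is a filtered map
$\overline\cS(U)\to\overline\cS(\C)$. It acts on symbols by
\begin{equation}\label{SYMB}
\eta\otimes B\mapsto B[u](0)\,\eta .
\end{equation}

Let $v\ne0$ be an $\fa^{(0,N)}$-invariant vector with $h_0v=mv$, and let $w$ be a
unit vector. Under the current algebra of $e(w),h,f(w)$, the vector $v$ generates a
finite-dimensional representation of $SL_2(\C[t]/t^N)$. The upper unipotent
subgroup fixes $v$, so $gv$ depends only on the first column $u$ of $g$. The first
columns fill the complement of a subspace of codimension two. Hence
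\[
gv=\Phi^w(u),\qquad\Phi^w\in\overline\cS(\C^2)\otimes L_\lambda .
\]
The form $\Phi_v(\gamma)=\operatorname{diag}(\gamma,\gamma^{-1})v$ lies in
$\overline\cS(\C)\otimes L_\lambda$ and does not depend on $w$. We filter the
invariants by the index $(l,j)$ of $\Phi_v$, and send $v$ to the symbol
$\sum_\eta\eta\otimes v_\eta$, where $\eta$ runs over a basis of $H^j_l$. This map
is $\fl$-equivariant and is injective on the associated graded space. Give the
coefficient of $t^i$ in $\gamma$ the degree $i$, and give $z_i$ the degree $-1$.
Then $\eta/\Delta_l$ has degree $\delta(l)-j$, as the theorem requires.

It remains to show that $v_\eta$ has type $l$. It lies in $U(h\otimes\C[t])v$, so it
is killed by $\fu_+[t]$. We have $\Phi^w(\gamma u)=g\Phi_v(\gamma)$. By
\eqref{SYMB} and Proposition \ref{COL}(ii), the index of $\Phi^w$ is also $(l,j)$,
and its symbol $\sum\eta\otimes B_\eta$ satisfies
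\[
gv_\eta=B_\eta[u](0).
\]
Here $B_\eta$ is a combination of column products with coefficients in
$L_\lambda$. A column $D$ of height $s$ satisfies
\begin{equation}\label{SCAL}
D[\gamma u](0)=\gamma(0)^sD[u](0).
\end{equation}
This gives $h_jv_\eta=\delta_{j,0}|l|v_\eta$ for $j\ge0$.

Now let $f^-(x)=\sum_{j\ge0}f(w)_jx^{-j-1}$, and take $g=\exp(\tau f^-(x))$, so that
$u=(1,\tau/(x-t))$. By \eqref{SCAL} with $\gamma=x-t$, the function $x^sD[u](0)$ is
a polynomial in $x$ and $\tau$. At $\tau=0$, the value $D[u](0)$ does not depend on
$x$. So at most $r$ columns contribute a pole to the coefficient of $\tau^r$ in a
column product, and this pole has order at most $l'_1+\dots+l'_r$. Therefore
$x^{\rho(r)}f^-(x)^rv_\eta$ is regular for all $r$. Since $f(w;x)-f^-(x)$ is
regular and commutes with $f^-(x)$, the same is true with $f(w;x)$ in place of
$f^-(x)$. By homogeneity and density it holds for all $w\in W$. \qed

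\section{Functional realization and character formulas}\label{FUN}
We bound the correlation functions of a module generated by a vector of type $l$,
and show that the fermionic model attains the bound. Theorems \ref{UNIV} and
\ref{CHAR} follow.

\subsection{Correlation functions}
Let $\cM$ be a positive module generated by a homogeneous vector $v$ of type $l$.
Let $\Omega(\cM)$ be the graded dual of $\cM/\sum_{j>0}h_{-j}\cM$. As a module over
the Heisenberg algebra, $\cM$ is the tensor product of this quotient with a Fock
space.

Let $\cM_m$ be the span of the vectors
\[
T^dh_{j_1}\cdots h_{j_s}\,a^{(1)}\cdots a^{(r)}v,\qquad
d\in\Z,\quad r\le m,\quad a^{(i)}\in\fu_\pm\otimes\C[t^{\pm1}].
\]
These subspaces are stable under $T^{\pm1}$ and the $h_j$. A mode of $e$ or $f$
maps $\cM_m$ into $\cM_{m+1}$. The union of the $\cM_m$ is $\cM$, since these modes
generate $\gh$.

Suppose that $\xi\in\Omega(\cM)$ vanishes on $\cM_{m-1}$. For $d\in\Z$ and
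partitions with $|\mu|+|\nu|=m$, consider
\[
\varphi^d_{\mu,\nu}(\xi)=\Bigl\langle\xi,\
T^d\prod_ie(w_i;x_i)^{\mu_i}\prod_jf(w'_j;y_j)^{\nu_j}\,v\Bigr\rangle .
\]
This is a rational function with poles only at $x_i=0$, $y_j=0$ and $x_i=y_j$. Other
orderings of the currents give other expansions of the same function. We call each
factor $e(w_i;x_i)^{\mu_i}$ or $f(w'_j;y_j)^{\nu_j}$ a \emph{string}.

If all $\varphi^d_{\mu,\nu}(\xi)$ are zero, then $\xi$ vanishes on $\cM_m$. To see
this, move the $h_j$ with $j<0$ to the left and the other $h_j$ to the right. We call
$(\mu,\nu)$ \emph{admissible} if $\mu_1<k$ and $\nu_1\le k$.

\begin{lemma}\label{ADM}
If $\mu_1>k$ or $\nu_1>k$, then $\varphi^d_{\mu,\nu}(\xi)=0$. Otherwise
$\varphi^d_{\mu,\nu}(\xi)$ is a rational multiple of some
$\varphi^{\tilde d}_{\tilde\mu,\tilde\nu}(\xi)$, with $(\tilde\mu,\tilde\nu)$
admissible and $\tilde\mu\cup\tilde\nu=\mu\cup\nu$.
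\end{lemma}
\begin{proof}
By \eqref{LP} with $r=k\pm1$, the coefficients of $e(w;x)^{k+1}$ and $f(w;x)^{k+1}$
map $\cM_s$ into $\cM_{s+k-1}$. This gives the first assertion. If $\mu_1=k$, apply
\eqref{LP} with $r=k$ to the leftmost string. The functional $\xi$ absorbs
$\Gamma_-$. Moving $T$ to the left and $\Gamma_+$ to the right produces scalar
rational factors. So a part $k$ passes from $\mu$ to $\nu$, and $d$ increases by
one. Repeat until $\mu_1<k$.
\end{proof}

\subsection{The upper bound}
Put
\[
G_{\mu,\nu}=\prod_ix_i^{\sigma(\mu_i)}\prod_jy_j^{-\rho(\nu_j)}
\prod_{i<j}(x_i-x_j)^{2\mu_j}\prod_{i<j}(y_i-y_j)^{2\nu_j}.
\]
For $\pi=\mu\cup\nu$ we regard the pairs $(x_i,w_i)$ and $(y_j,w'_j)$ together as
the variables of $\cG_\pi(W)$. The group $S_\mu\times S_\nu$ permutes strings of the
same kind and length.

\begin{lemma}\label{UP}
Let $(\mu,\nu)$ be admissible and $\pi=\mu\cup\nu$. Suppose that
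$\varphi^d_{\tilde\mu,\tilde\nu}(\xi)=0$ whenever $\tilde\mu\cup\tilde\nu>\pi$. Then
\[
\varphi^d_{\mu,\nu}(\xi)\in G_{\mu,\nu}\cdot\cG_\pi(W)^{S_\mu\times S_\nu}.
\]
\end{lemma}
\begin{proof}
Let $F=\varphi^d_{1^{|\mu|},1^{|\nu|}}(\xi)$. The terms of \eqref{OPE} which contain
$(w,w')$ do not contribute to the poles of $F$, because $\xi$ vanishes on
$\cM_{m-2}$. So the pole at $x_i=y_j$ is simple, and its residue is skew-symmetric
in $w_i,w'_j$. Fix $u\in W[t]$, and substitute $w_i=u(x_i)$, $w'_j=u(y_j)$. The
residue vanishes. The result $F[u]$ is thus a Laurent polynomial, symmetric in the
$x_i$ and in the $y_j$. The function $\varphi^d_{\mu,\nu}(\xi)[u]$ is obtained from
it by equating variables in groups of sizes $\mu_i$ and $\nu_j$.

We now argue as in \cite{FS} and \cite[Section 3.5]{FKLMM3}. Let $i<j$, and equate
the variables in all groups except the $j$-th group of $x$'s. If one variable $x$ of
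this group is set equal to $x_i$, we obtain the evaluation for a pair whose union is
larger than $\pi$, and it is zero. Differentiate this identity in $x_i$. By symmetry
in the $\mu_i+1$ equal variables, the derivative in $x$ also vanishes at $x=x_i$. So
each of the $\mu_j$ variables gives a double zero, and
$\varphi^d_{\mu,\nu}(\xi)[u]$ is divisible by $(x_i-x_j)^{2\mu_j}$. The same argument
applies to the $y$'s.

Any one string can be moved next to $v$. By Lemma \ref{ZEROS} and the definition of
type $l$, the orders at $x_i=0$ and $y_j=0$ are at least $\sigma(\mu_i)$ and
$-\rho(\nu_j)$. Therefore $\varphi^d_{\mu,\nu}(\xi)[u]/G_{\mu,\nu}$ is a polynomial
for every $u$. The invariance under $S_\mu\times S_\nu$ is clear.
\end{proof}

\subsection{Realization by fermions}

\begin{lemma}\label{LOW}
Let $\cM=\cM(l)$ and $v=v_l$. Let $(\mu,\nu)$ be admissible, $\pi=\mu\cup\nu$,
$m=|\pi|$ and $d\in\Z$. For each $B\in\cG_\pi(W)^{S_\mu\times S_\nu}$ there is
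$\xi\in\Omega(\cM)$, vanishing on $\cM_{m-1}$, such that
$\varphi^d_{\mu,\nu}(\xi)=G_{\mu,\nu}B$, and
$\varphi^{\tilde d}_{\tilde\mu,\tilde\nu}(\xi)=0$ for all other triples with
$(\tilde\mu,\tilde\nu)$ admissible and $\tilde\mu\cup\tilde\nu\ge\pi$.
\end{lemma}
\begin{proof}
We construct $\xi$ on all of $\cF_l$. Consider the $a$-th factor, and write
$\alpha=\alpha_a$, $\beta=\beta_a$. Let $\Delta$ denote the Vandermonde product.

On the Fock space for $\psi_\pm$, take the functional dual to the lowest vector of
$h_0$-weight $\alpha+\beta+2\mu'_a-2\nu'_a$. Its value on
$\prod_{i\le\mu'_a}\psi_+(x_i)\prod_{j\le\nu'_a}\psi_-(y_j)$, applied to the
generator, is
\[
\pm\prod_i x_i^{(\alpha+\beta)/2}\prod_j y_j^{-(\alpha+\beta)/2}\,
\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i-y_j)}.
\]

Filter the module for $\phi$ by the number of modes. The associated graded space is
the exterior algebra on the coefficients of the non-negative powers of $x$ in
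$\theta_0(x)\phi(w;x)$. Hence, for any column $D_a$ of height $\pi'_a$, the graded
dual contains a functional which vanishes on products of fewer than $\pi'_a$ modes,
and whose value on $\prod\phi(w_i;x_i)\prod\phi(w'_j;y_j)$ is
\[
\prod_i x_i^{(\beta-\alpha)/2}\prod_j y_j^{(\beta-\alpha)/2}\,
\Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)\cdot D_a .
\]
Let $\xi_a$ be the product of the two functionals. Its value on $\mu'_a$ currents
$e$ and $\nu'_a$ currents $f$ is a non-zero constant times
\begin{equation}\label{LAYER}
\prod_i x_i^{\beta_a}\prod_j y_j^{-\alpha_a}\,\Delta(x)^2\Delta(y)^2D_a .
\end{equation}

Let $h^{(a)}_j$ denote $h_j$ acting in the $a$-th factor. Let $P$ be a polynomial in
the differences $h^{(a)}_j-h^{(k)}_j$, $j>0$. It commutes with all the diagonal
operators $h_j$. So
\[
\xi=(\xi_1\otimes\dots\otimes\xi_k)\circ P\circ T^{-d}
\]
restricts to an element of $\Omega(\cM)$.

Expand each current as a sum over the $k$ factors. The operators $T$, $h_j$ and $P$
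do not involve $\phi$. So a term can be non-zero only if the $a$-th factor receives
at least $\pi'_a$ currents for every $a$. Thus $\xi$ vanishes on $\cM_{m-1}$, and in
$\varphi^{\tilde d}_{\tilde\mu,\tilde\nu}(\xi)$ the $a$-th factor receives exactly
$\pi'_a$ currents. By antisymmetry in the $\phi$'s, no two of them come from the
same string. The terms are therefore indexed by $0$--$1$ matrices with row sums
$\tilde\mu\cup\tilde\nu$ and column sums $\pi'$.

If $\tilde\mu\cup\tilde\nu>\pi$, there is no such matrix. If
$\tilde\mu\cup\tilde\nu=\pi$, there is exactly one, and the $a$-th factor receives
$\tilde\mu'_a$ currents $e$ and $\pi'_a-\tilde\mu'_a$ currents $f$. Comparing
$h_0^{(a)}$-weights, we see that the term vanishes unless
\[
\tilde\mu'_a+\tilde d=\mu'_a+d\qquad(1\le a\le k).
\]
For admissible pairs $\tilde\mu'_k=\mu'_k=0$. So $\tilde d=d$, and then
$(\tilde\mu,\tilde\nu)=(\mu,\nu)$.

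For $P=1$, formula \eqref{LAYER} shows that $\varphi^d_{\mu,\nu}(\xi)$ is a non-zero
constant times $G_{\mu,\nu}\prod_aD_a$. Set
$X_{a,j}=\sum_{i\le\mu'_a}x_i^j$ and $Y_{a,j}=\sum_{i\le\nu'_a}y_i^j$, so that
$X_{k,j}=0$. The span of the functions obtained for all choices of the $D_a$ and $P$
is stable under multiplication by $X_{a,j}+Y_{a,j}$, which can be absorbed in $D_a$.
It is also stable under multiplication by $X_{a,j}-Y_{a,j}+Y_{k,j}$, which is the
effect of $\frac12(h_j^{(a)}-h_j^{(k)})$. These polynomials generate
$\C[x,y]^{S_\mu\times S_\nu}$. By Proposition \ref{COL}(i), the span is
$G_{\mu,\nu}\cdot\cG_\pi(W)^{S_\mu\times S_\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UNIV}]
We may assume that $v\in L_\lambda[l]$ is homogeneous, and shift the grading so that
it has degree $0$. Let $\cM\subset\cM(l)\oplus L_\lambda$ be generated by the vector
$(v_l,v)$, which has type $l$. We must show that the projection $\cM\to\cM(l)$ is
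injective. Equivalently, we show that $\Omega(\cM(l))\to\Omega(\cM)$ is surjective.

Let $\xi\in\Omega(\cM)$ be homogeneous and vanish on $\cM_{m-1}$. If it does not
vanish on $\cM_m$, let $\pi$ be the largest partition $\mu\cup\nu$ for which some
$\varphi^d_{\mu,\nu}(\xi)$ is non-zero. Only finitely many $d$ occur, because $\xi$
involves finitely many $h_0$-weights. By Lemmas \ref{UP} and \ref{LOW}, there is an
element of $\Omega(\cM(l))$, vanishing on $\cM(l)_{m-1}$, which has the same
functions as $\xi$ for all admissible pairs with union at least $\pi$. We may take
it homogeneous of the same degree as $\xi$. By Lemma \ref{ADM}, subtracting it
lowers $\pi$. After finitely many steps the difference vanishes on $\cM_m$. Each
graded component of $\cM$ lies in some $\cM_m$, so the process ends with zero.
\end{proof}

\subsection{Characters of coinvariants}

\begin{proof}[Proof of Theorem \ref{CHAR}]
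The group $SO(W)$ acts on $\cF_l$ through automorphisms of the Clifford algebras. It
fixes $v_l$ and commutes with $T$ and the $h_j$. Under the isomorphism
$\cM(l)\simeq\bigoplus L_\lambda\otimes L_\lambda[l]^*$ this is the diagonal action,
because both actions fix the generator and induce the same automorphisms of $\gh$.

By Lemmas \ref{ADM}, \ref{UP} and \ref{LOW}, the space $\Omega(\cM(l))$ has an
equivariant filtration with subquotients
$G_{\mu,\nu}\cdot\cG_{\mu\cup\nu}(W)^{S_\mu\times S_\nu}$, one for each admissible
pair and each $d$. The strings applied to $v_l$ have $h_0$-weight $c$. The operator
$T^d$ raises this weight by $4kd$ and the degree by $cd+2kd^2$. So a function of
degree $j$ in $x,y$ corresponds to vectors of degree $j+|\mu|+|\nu|+cd+2kd^2$.

By Proposition \ref{COL}, the character of $\cG_\pi(W)^{S_\mu\times S_\nu}$ is
$q^{-n(\pi)}Q'_\pi(g;q)/b_\mu b_\nu$. Finally,
\begin{align*}
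&\deg G_{\mu,\nu}+|\mu|+|\nu|-n(\mu\cup\nu)\\
&\qquad=\sum_{a=1}^k\Bigl(\mu'_a\beta_a-\nu'_a\alpha_a+(\mu'_a)^2+(\nu'_a)^2
-\binom{\mu'_a+\nu'_a}2\Bigr)=E .
\end{align*}
Including the Heisenberg Fock space, we obtain \eqref{FL}:
\[
\sum_\lambda\tr\bigl(q^{-\deg}g^{-1}\mid L_\lambda[l]\bigr)\ch_\lambda(q,\omega,g)=F_l .
\]
We saw in Section \ref{PROOF} that \eqref{GR} is an isomorphism. Summing over $l$
with the Hilbert series of $H_l$ gives the identity of the theorem.

For uniqueness, suppose that $\sum_\lambda r_\lambda\ch_\lambda=0$, where the
$r_\lambda$ are Laurent polynomials in $q$ and in a point $s$ of the maximal torus.
For $\beta$ in the coroot lattice, the substitution $s\mapsto q^\beta s$ multiplies
all the $\ch_\lambda$ by the same factor. It multiplies a monomial $s^\kappa$ by
$q^{\langle\kappa,\beta\rangle}$. So the relation splits into relations whose
coefficients depend only on $q$. These are trivial, because the characters of the
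top components $V_\lambda$ are linearly independent.
\end{proof}

\end{document}
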